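\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A Sharp Converse to the Recursion Relation for Toeplitz Determinants\\ and the Discrete Painlev\'e~II Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chouteau and Tarricone showed that the Toeplitz determinants of multicritical Schur measures produce a solution of the $N$-th discrete Painlev\'e~II equation. We prove a converse for every $N$, allowing complex parameters and inhomogeneous terms. All solutions with $x_0=1$ are ratios of Toeplitz determinants, and only the one attached to the symbol satisfies $\limsup|x_n|^{2N}/n<\big(|\theta_N|\binom{2N}{N}\big)^{-1}$. The constant is optimal for each $N$. In the homogeneous case we remove the initial condition, express every solution below this threshold through Fredholm determinants, and classify those defined on the whole lattice. We also show that, for each $N\ge2$, the generalized Bessel asymptotics conjectured by Chouteau and Tarricone holds for almost all real parameters, but not for all.
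\end{abstract}

\section{Introduction}

Fix $N\ge1$, complex numbers $\theta_1,\dots,\theta_N$ with $\theta_N\ne0$, and complex exponents $a$, $b$ with real parts larger than $-1/2$. On the unit circle we work with the symbol
\[
\varphi(z)=|1-z|^{2a}|1+z|^{2b}\e^{w(z)},\qquad w(z)=v(z)+v(z^{-1}),\qquad v(z)=\sum_{j=1}^N\frac{\theta_j}{j}z^j .
\]
To a sequence $c=(c_k)_{k\in\Z}$ we attach the Toeplitz determinants and their ratios
\[
D_n(c)=\det(c_{i-j})_{i,j=0}^{n},\qquad X_n(c)=(-1)^n\frac{\det(c_{i-j+1})_{i,j=0}^{n-1}}{D_{n-1}(c)},
\]
with $D_{-1}=X_0=1$. We write $D_n(\varphi)$ and $X_n(\varphi)$ when the $c_k$ are the Fourier coefficients of $\varphi$. For real $\theta$ and $a=b=0$, the $D_n(\varphi)$ are, up to a constant, the gap probabilities of the Schur measures studied in \cite{BBW,Ok}. In that case $x_n=X_n(\varphi)$ satisfies
\begin{equation}\label{eq:ratio}
\frac{D_nD_{n-2}}{D_{n-1}^2}=1-x_n^2,\qquad n\ge1,
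\end{equation}
and Chouteau and Tarricone \cite[Theorem~1.2]{CT} proved that $x_n$ solves the $N$-th equation of the homogeneous discrete Painlev\'e~II hierarchy of Cresswell and Joshi \cite{CJ}. The case $N=1$ goes back to \cite{AvM,Baik,Bor,FW}. Adler and van Moerbeke \cite{AvM} had also found recursion relations, in terms of Toeplitz lattice matrices, for a class of symbols containing $\varphi$.

These results pass from the determinants to the equation. The equation has order $2N$, so it remains to say which of its solutions is obtained, and whether the others are determinantal too. The only answer we know concerns $N=1$, $a=b=0$ and real $\theta_1$: there $X_n(\varphi)$ is the unique solution with $x_0=1$ and $-1<x_n<1$ for $n\geq1$. This is a theorem of Van Assche \cite{VA}; see also Duits and Holcomb \cite{DH}, who treat a finite interval by convexity.

We first put the hierarchy in closed form. Let $p\oplus q=(p+q)/(1+pq)$, a commutative and associative operation. A sequence $(x_n)$ determines formal power series $f_n$, $g_n$, $R_n$ in $z$ by
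\begin{equation}\label{eq:fg}
f_n=x_n\oplus zf_{n+1},\qquad g_n=x_n\oplus zg_{n-1},\qquad R_n=zg_{n-1}\oplus x_n\oplus zf_{n+1}=x_n+\sum_{j\ge1}R_{n,j}z^j .
\end{equation}
With an additional parameter $\nu\in\C$, the $N$-th discrete Painlev\'e~II equation is
\begin{equation}\label{eq:dPII}
\E_n:=(n+\nu)x_n+\sum_{j=1}^N\theta_jR_{n,j}=a+(-1)^nb .
\end{equation}
For example,
\begin{align*}
R_{n,1}&=(1-x_n^2)(x_{n+1}+x_{n-1}),\\
R_{n,2}&=(1-x_n^2)\big(x_{n+2}(1-x_{n+1}^2)+x_{n-2}(1-x_{n-1}^2)-x_n(x_{n+1}+x_{n-1})^2\big).
\end{align*}
In Appendix~\ref{app} we check, for all $N$, that $\nu=a=b=0$ gives the equation of \cite{CT}. If $x_0=1$ then $g_0=1$, so the equations with $n\ge1$ involve no negative index.

We call a complex sequence \emph{subcritical} if
\begin{equation}\label{eq:sub}
\limsup_{n\to+\infty}\frac{|x_n|^{2N}}{n}<\kappa,\qquad \kappa:=\bigg(|\theta_N|\binom{2N}{N}\bigg)^{-1}.
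\end{equation}
Bounded sequences are subcritical. Our main result is the following.

\begin{Theorem}\label{thm:A}
Let $\nu=a+b$, and consider the complex sequences $(x_n)_{n\ge0}$ with $x_0=1$ that solve \eqref{eq:dPII} for all $n\ge1$.
\begin{enumerate}
\item[(i)] They correspond bijectively, through $x_n=X_n(c)$, to the sequences $c_k=c_{-k}$ with $c_0=1$ and all $D_n(c)\ne0$ that satisfy the linear recurrence
\begin{equation}\label{eq:mom}
(k+a+b)c_k+\sum_{j=1}^N\theta_j(c_{k+j}-c_{k-j})+\sum_{|i|<k}\big(a+(-1)^{k-i}b\big)c_i=0,\qquad k\ge1 .
\end{equation}
Relation \eqref{eq:ratio} holds for each of them.
\item[(ii)] There is a subcritical solution if and only if $D_n(\varphi)\ne0$ for all $n\ge0$, which is always so for real parameters. It is then unique and equals $X_n(\varphi)$.
\item[(iii)] Suppose that the parameters are real, and that $\theta_N<0$ or $N$ is odd. Then there is another real solution, with $|x_n|^{2N}/n\to\kappa$. Hence, for every $N$, uniqueness fails if equality is allowed in \eqref{eq:sub}.
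\end{enumerate}
\end{Theorem}

In the homogeneous case $a=b=0$ we can dispense with the initial condition and take any $\nu$. The linear part of \eqref{eq:dPII} is
\[
(\LL y)_n=(n+\nu)y_n+\sum_{j=1}^N\theta_j(y_{n+j}+y_{n-j}).
\]
Let $\mathcal B$ be the space of solutions of $\LL y=0$ on $\Z$ that are bounded at $+\infty$. They decay faster than exponentially there (Lemma~\ref{lem:growth}), so the Hankel matrices $H_n=(y_{n+i+j})_{i,j\ge0}$ are trace class. Put
\begin{equation}\label{eq:F}
F_n(y)=\det(1-H_{n+1}^2),\qquad \Xi_n(y)=\frac{\det(1+H_n)\det(1-H_{n+2})}{F_n(y)}-1 .
\end{equation}
For $\nu=0$, the space $\mathcal B$ contains the generalized Bessel coefficients $\J_n$ defined by
\[
\sum_{n\in\Z}\J_nz^n=\e^{v(1/z)-v(z)} .
\]
A \emph{solution near $+\infty$} is a sequence that solves the equation for all large $n$. We identify two of them if they agree for large $n$.

\begin{Theorem}\label{thm:B}
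Let $a=b=0$ and $\nu\in\C$.
\begin{enumerate}
\item[(i)] The space $\mathcal B$ has dimension $N$, and $y\mapsto\Xi(y)$ is a bijection from $\mathcal B$ onto the set of subcritical solutions of \eqref{eq:dPII} near $+\infty$. For $x=\Xi(y)$ there is a constant $C$ such that, for large $n$,
\begin{equation}\label{eq:B}
\frac{F_{n-1}F_{n+1}}{F_n^2}=1-x_n^2,\qquad |x_n-y_n|\le C^nn^{-3n/N}.
\end{equation}
\item[(ii)] For $\nu=0$, the solution of Theorem~\ref{thm:A}(ii) is $\Xi_n(\J)$, $n\ge0$.
\item[(iii)] Consider solutions on all of $\Z$ such that $(x_n)$ and $(x_{-n})$ are both subcritical. If $\nu\notin\Z$, the only one is $x=0$. If $\nu=0$, those with $x_0^2\ne1$ are exactly the sequences $\Xi(s\J)$, where $s\in\C$ and $F_n(s\J)\ne0$ for all $n\in\Z$. If moreover $\theta$ is real, those with values in $(-1,1)$ are exactly the $\Xi(s\J)$ with $-1<s<1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
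Part (iii) covers all cases. An integer $\nu$ is removed by shifting $n$. If $\nu=0$ and $x_0=\pm1$, the two halves of the solution decouple, and they are given by Theorem~\ref{thm:A}(ii) for $\theta$ and $-\theta$, up to the common sign.

For real $\theta$, Okounkov's kernel \cite{Ok} shows that $F_n(s\J)$ is the expectation of $(1-s^2)^{\#\{i:\ \lambda_i'-i\ge n\}}$ under the Schur measure, that is, a thinned gap probability. So the $\Xi(s\J)$ are lattice versions of the Ablowitz--Segur solutions \cite{AS} and of their higher order analogues \cite{CCG}. For $N=1$, discrete Painlev\'e~II type equations for such statistics appear in the work of Cafasso and Ruzza \cite{CR}.
\end{Remark}

\noindent\textbf{Large $n$ behavior.}
Let $a=b=0$ and let $\theta$ be real. It is conjectured in \cite[Remark~1.4]{CT} that $x_n=X_n(\varphi)$ is asymptotic to the generalized Bessel coefficient $\J_n$. Estimate \eqref{eq:B} bounds the difference of the two. Cubic error bounds of this kind are known for analytic weights \cite{SimonActa}, but they do not settle whether $x_n/\J_n\to1$, because $\J_n$ may oscillate.

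The substitution $\theta_j\mapsto(-1)^j\theta_j$ multiplies both $x_n$ and $\J_n$ by $(-1)^n$. So if $N\ge2$ and $\theta_{N-1}\ne0$, we may assume that $\theta_{N-1}\theta_N>0$.

\begin{Theorem}\label{thm:C}
Let $N\ge2$, $a=b=0$, and let $\theta$ be real with $\theta_{N-1}\theta_N>0$.
\begin{enumerate}
\item[(i)] If $\theta_N<0$, then $x_n/\J_n\to1$.
\item[(ii)] If $\theta_N>0$, consider the parameters $t\theta$, $t>0$. Then $x_n/\J_n\to1$ for all $t$ outside a set of Hausdorff dimension zero. On the other hand, for a dense $G_\delta$ set of $t$, the ratio $|x_n/\J_n|$ tends to infinity along a subsequence on which $\J_n\neq0$.
\end{enumerate}
In particular, the conjecture is true for Lebesgue almost every $\theta\in\mathbb R^N$, and false for some $\theta$.
\end{Theorem}

Case (ii) includes the multicritical parameters used in \cite{CT} for the continuous limit.

\begin{Remark}
We do not decide the conjecture at a prescribed $t$ in case (ii), nor on the hyperplane $\theta_{N-1}=0$. We also do not prove that $\kappa$ is attained for parameters other than those of Theorem~\ref{thm:A}(iii).
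\end{Remark}

\noindent\textbf{Methodology and outline.}
The proofs rest on two exact identities, Propositions~\ref{prop:toep} and~\ref{prop:lin}. Each relates $\E_n$, in a triangular way, to a linear recurrence, and neither assumes that $x$ is a solution.

Section~\ref{sec:2} proves Theorem~\ref{thm:A} with orthogonal polynomials on the unit circle (OPUC). The idea of getting uniqueness from a recurrence for the moments is due to Lasic Latimer \cite{Lat} and was used in \cite{VA}. The series $f_n$ and $g_n$ are, up to sign, the direct and inverse Schur functions of Khrushchev's theory; see \cite{Simon}. Section~\ref{sec:3} proves Theorem~\ref{thm:B} by inverse scattering, in the spirit of \cite{AL,AS}. Section~\ref{sec:4} proves Theorem~\ref{thm:C}. Throughout, $G^\dagger(z)=G(1/z)$, and $C$ denotes constants that may change from line to line.

\section{OPUC: a linear recurrence behind the hierarchy}\label{sec:2}

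We begin by showing that subcritical solutions are bounded. We then translate the hierarchy into \eqref{eq:mom}, deduce uniqueness, and construct a solution of critical growth.

\subsection{Growth of solutions}

From \eqref{eq:fg}, $R_{n,j}$ is an odd polynomial in $x_{n-j},\dots,x_{n+j}$ whose coefficients do not depend on $n$. It is invariant under $x_{n+k}\leftrightarrow x_{n-k}$, and it vanishes if $x_n=\pm1$. The substitution $x_k\mapsto(-1)^kx_k$ multiplies it by $(-1)^{n+j}$. Hence \eqref{eq:dPII} is invariant under
\begin{equation}\label{eq:sym}
x_n\mapsto(-1)^nx_n,\qquad\theta_j\mapsto(-1)^j\theta_j,\qquad a\leftrightarrow b .
\end{equation}

\begin{Lemma}\label{lem:top}
The polynomial $R_{n,j}$ has degree $2j+1$. The absolute values of the coefficients of its top degree part add up to $\binom{2j}{j}$.
\end{Lemma}

\begin{proof}
Replace $x$ by $x/\varepsilon$ and $z$ by $-\varepsilon^2z$, and multiply $f_n$, $g_n$, $R_n$ by $\varepsilon$. The new series satisfy
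\[
f_n=\frac{x_n-\varepsilon^2zf_{n+1}}{1-zx_nf_{n+1}},\qquad g_n=\frac{x_n-\varepsilon^2zg_{n-1}}{1-zx_ng_{n-1}},\qquad R_n=\frac{f_n-\varepsilon^2zg_{n-1}}{1-zf_ng_{n-1}} .
\]
Their coefficients are polynomials in $\varepsilon$, which bounds the degree. At $\varepsilon=0$ they are polynomials in $x$ with nonnegative coefficients. If also $x\equiv1$, then $f_n=g_n=f$ with $f=1/(1-zf)$, and $R_n=f/(1-zf^2)=(1-4z)^{-1/2}$.
\end{proof}

\begin{Lemma}\label{lem:growth}
A subcritical solution of \eqref{eq:dPII} near $+\infty$ is bounded. If $a=b=0$, then $|x_n|\le C^nn^{-n/N}$ for large $n$. The same estimate holds for the elements of $\mathcal B$.
\end{Lemma}

\begin{proof}
Let $M_n=\max_{|k|\le N}|x_{n+k}|$. By Lemma~\ref{lem:top},
\[
|n+\nu|\,|x_n|\le\big(\kappa^{-1}M_n^{2N}+C(1+M_n^{2N-2})\big)M_n+|a|+|b| .
\]
By \eqref{eq:sub} there are $\lambda<1$ and $m$ such that $|x_n|\le\lambda M_n+1$ for $n\ge m$. For small $\varepsilon>0$, the number $S=\sup_{n\ge m-N}\e^{-\varepsilon(n-m)}|x_n|$ is finite, and $S\le\max(C,\lambda\e^{\varepsilon N}S+1)$. So $S$ stays bounded as $\varepsilon\to0$, and $x$ is bounded.

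If $a=b=0$, it follows that $S_n=\sup_{k\ge n}|x_k|$ satisfies $S_n\le CS_{n-N}/n$ for large $n$. Iterating gives the estimate. This last step applies to $\LL y=0$ as well.
\end{proof}

\subsection{Toeplitz determinants and functions of the second kind}

We recall some standard algebra (see \cite{Simon} for the positive case). Let $x_0=1$ and $x_n^2\ne1$ for $n\ge1$. Define $\pi_0=\pi_0^*=1$ and
\begin{equation}\label{eq:szego}
\pi_n=z\pi_{n-1}+x_n\pi_{n-1}^*,\qquad\pi_n^*=x_nz\pi_{n-1}+\pi_{n-1}^* .
\end{equation}
Then $\pi_n$ is monic, $\pi_n^*=z^n\pi_n^\dagger$ and $g_n=\pi_n/\pi_n^*$. There is a unique linear functional $\mu$ on Laurent polynomials with $\mu(G^\dagger)=\mu(G)$, $\mu(1)=1$ and $\mu(\pi_n)=0$ for $n\ge1$. By induction on $n$,
\begin{equation}\label{eq:orth}
\mu(z^{-k}\pi_n)=0\quad(0\le k<n),\qquad\mu(z^{-n}\pi_n)=h_n:=\prod_{k=1}^n(1-x_k^2).
\end{equation}
With $c_k=\mu(z^k)$ we get $D_n(c)=h_0\cdots h_n\ne0$, which gives \eqref{eq:ratio}. Cramer's rule gives $x_n=\pi_n(0)=X_n(c)$. Conversely, every even sequence $c$ with $c_0=1$ and all $D_n(c)\ne0$ arises from exactly one $x$, obtained recursively from $x_n=-\mu(z\pi_{n-1})/h_{n-1}$.

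For a Laurent polynomial $G$, let $\mathcal C[G]=\sum_{j\ge0}\mu\big(\zeta^{-j}G(\zeta)\big)z^j$, where $\mu$ acts on the variable $\zeta$. For every polynomial $T$ we have
\begin{equation}\label{eq:pull}
\mathcal C[TG]=T(z)\,\mathcal C[G]+\mu\bigg(G(\zeta)\,\zeta\,\frac{T(\zeta)-T(z)}{\zeta-z}\bigg),
\end{equation}
as one checks on monomials. Put $\sigma_n=\mathcal C[\zeta^{-n}\pi_n]$ and $\tilde\sigma_n=\mathcal C[\zeta^{-n-1}\pi_n^*]$.

\begin{Lemma}\label{lem:second}
For $n\ge0$ we have $\tilde\sigma_n=-f_{n+1}\sigma_n$ and $\pi_n^*\sigma_n(1+zg_nf_{n+1})=h_n$.
\end{Lemma}

\begin{proof}
By \eqref{eq:szego}--\eqref{eq:pull}, we have $\sigma_0-z\tilde\sigma_0=1$ and, for $n\ge1$,
\[
\sigma_n=\sigma_{n-1}+x_n\tilde\sigma_{n-1},\qquad z\tilde\sigma_n=x_n\sigma_{n-1}+\tilde\sigma_{n-1} .
\]
Also $\sigma_n(0)=h_n\ne0$. So the series $-\tilde\sigma_{n-1}/\sigma_{n-1}$ satisfy the recursion that defines $f_n$, which proves the first claim. The same relations show that $\pi_n^*\sigma_n-z\pi_n\tilde\sigma_n$ is multiplied by $1-x_n^2$ at each step. It therefore equals $h_n$.
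\end{proof}

\subsection{The hierarchy as an integration by parts formula}

Call $P$ \emph{antisymmetric} if $P^\dagger=-P$. Such a $P$ vanishes at $\pm1$, so
\[
\D P=zP'+\bigg(zw'+a\,\frac{z+1}{z-1}+b\,\frac{z-1}{z+1}\bigg)P
\]
is a Laurent polynomial whenever $P$ is. The left side of \eqref{eq:mom} equals $\frac12\mu\big(\D(z^k-z^{-k})\big)$.

For $n\ge1$, introduce
\[
U_n^\pm=z\pi_{n-1}\pm\pi_{n-1}^*,\qquad P_n=z^{-n}U_n^+U_n^- .
\]
The polynomials $U_n^\pm$ are monic and $z^n(U_n^\pm)^\dagger=\pm U_n^\pm$. Hence $P_n$ is antisymmetric with leading term $z^n$. By \eqref{eq:szego} and \eqref{eq:orth}, every polynomial $T=T_0+\dots+T_nz^n$ satisfies
\begin{equation}\label{eq:rule}
\mu(z^{-n}U_n^\pm T)=h_{n-1}(1\mp x_n)(T_0\pm T_n).
\end{equation}

\begin{Proposition}\label{prop:toep}
Let $\nu=a+b$, and let $x$ be any sequence with $x_0=1$ and $x_n^2\ne1$ for $n\ge1$. Then
\[
\mu(\D P_n)=-2h_{n-1}\big(\E_n-a-(-1)^nb\big),\qquad n\ge1 .
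\]
\end{Proposition}

\begin{proof}
Write $h=h_{n-1}$ and $U^\pm=U_n^\pm$. We treat the four terms of $\D$ in turn.

Since $\mu(P_n)=0$, formula \eqref{eq:rule} with $T=z(U^\mp)'$ gives
\[
\mu(zP_n')=nh(1-x_n)-nh(1+x_n)=-2hnx_n .
\]

Next, $U^-(1)=0$, and $T=\frac{z+1}{z-1}U^-$ has $T_0=T_n=1$. So $\mu\big(\frac{z+1}{z-1}P_n\big)=-2h(x_n-1)$.

If $n$ is even, then $U^-(-1)=0$, and $T=\frac{z-1}{z+1}U^-$ has $T_0=T_n=1$. If $n$ is odd, then $U^+(-1)=0$, and $T=\frac{z-1}{z+1}U^+$ has $T_0=-1$ and $T_n=1$. In both cases $\mu\big(\frac{z-1}{z+1}P_n\big)=-2h\big(x_n-(-1)^n\big)$.

Finally, apply \eqref{eq:pull} with $T=U^+$ and $G=\zeta^{-n}U^-$, and evaluate its last term by \eqref{eq:rule}. With $q=zg_{n-1}$, Lemma~\ref{lem:second} gives
\[
\mathcal C[P_n]=U^+(\sigma_{n-1}-\tilde\sigma_{n-1})-h(1+x_n)=h\,\frac{(1+q)(1+f_n)}{1+qf_n}-h(1+x_n)=h(R_n-x_n).
\]
Thus $\mu(z^{-j}P_n)=hR_{n,j}=-\mu(z^jP_n)$ for $j\geq1$, and $\mu(zw'P_n)=-2h\sum_j\theta_jR_{n,j}$. Adding the four terms completes the proof.
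\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
If a solution had $x_n=\pm1$ for some $n\ge1$, then \eqref{eq:dPII} would read $\pm(n+a+b)=a+(-1)^nb$. This is impossible, since $\operatorname{Re}a,\operatorname{Re}b>-1/2$. So every solution has a functional $\mu$. The $P_n$ form a basis of the antisymmetric Laurent polynomials, and so do the $z^k-z^{-k}$. By Proposition~\ref{prop:toep}, the equations \eqref{eq:dPII} for $n\geq1$ are therefore equivalent to \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
If $P$ is antisymmetric, then $P\varphi$ is absolutely continuous on the circle and $\varphi\,\D P=z\partial_z(P\varphi)$. Hence the Fourier coefficients of $\varphi$ satisfy \eqref{eq:mom}. If all $D_n(\varphi)\ne0$, part (i) shows that $X_n(\varphi)$ is a solution. The Fisher--Hartwig theorem of Widom and Ehrhardt \cite[Theorem~1.1]{DIK} states, for our symbol, that $D_n(\varphi)\sim Kn^{a^2+b^2}$ with a constant $K\ne0$. So $X_n(\varphi)\to0$ by \eqref{eq:ratio}, and this solution is subcritical. For real parameters the weight is positive, so $D_n(\varphi)>0$.

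Conversely, let $x$ be a subcritical solution. By Lemma~\ref{lem:growth}, $|x_n|\le M$ for some $M\ge1$. For $|z|\le1/(8M^2)$, each map $p\mapsto x_n\oplus zp$ preserves the disc $|p|\le4M$. The finite truncations of the continued fraction $f_1$ are thus uniformly bounded on a fixed disc, and Cauchy's estimates show that $f_1$ has a positive radius of convergence. By Lemma~\ref{lem:second} with $n=0$,
\[
\sum_{k\ge0}c_kz^k=\frac1{1+zf_1} .
\]
So $|c_k|\le C^{|k|}$, and $\mu$ extends continuously to the holomorphic functions on $\C\setminus\{0\}$, with locally uniform convergence. By continuity, $\mu(\D P)=0$ for all antisymmetric $P$ in this space.

Put $\mu_0(G)=\mu(\e^{-w}G)$, and let $\D_0$ be the operator $\D$ with $\theta=0$. Since $\D(\e^{-w}P)=\e^{-w}\D_0P$, the moments of $\mu_0$ are even and satisfy \eqref{eq:mom} with $\theta=0$. As $k+a+b\ne0$ for $k\geq1$, the even solutions of that recurrence form a line. This line contains the Fourier coefficients of $\varphi\e^{-w}$, which are not all zero. Therefore $\mu_0$ is a multiple of integration against $\varphi\e^{-w}$, and $\mu$ is a nonzero multiple of integration against $\varphi$. Hence all $D_n(\varphi)\ne0$ and $x_n=X_n(\varphi)$.
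\end{proof}

\begin{Remark}
Uniqueness in $(-1,1)$ persists for $N=\infty$. Let $a=b=0$, and let $\theta$ be real with $\sum|\theta_j|<\infty$. If $x_0=1$ and $x_n\in(-1,1)$ for $n\ge1$, then $\mu$ is a probability measure on the circle by Verblunsky's theorem. So $R_{n,j}=\mu(z^{-j}P_n)/h_{n-1}$ is bounded in $j$, the series in \eqref{eq:dPII} converges, and Proposition~\ref{prop:toep} remains valid. The equations then say that $\mu(zP'+zw'P)=0$ for all Laurent polynomials $P$, the symmetric case being automatic. Since $w$ is $C^1$, this means that $\e^{-w}\mu$ is a multiple of Lebesgue measure.
\end{Remark}

\subsection{A solution of critical growth}

We obtain it by moving the contour of integration to the positive half-line. The proof uses the Delsarte--Genin transformation \cite{DG} and the convexity of Freud's equations, which was exploited by Magnus \cite{Mag}.

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
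By \eqref{eq:sym} we may assume that $\theta_N<0$. Define
\[
\mu(G)=\frac1Z\int_0^\infty G(t)\,(t+t^{-1}-2)^a(t+t^{-1}+2)^b\,\e^{w(t)}\,\frac{\dd t}{t},
\]
with $Z$ chosen so that $\mu(1)=1$. The moments are even, and integration by parts gives \eqref{eq:mom}. Reversing the columns of $(c_{i-j})_{i,j=0}^n$ gives the Hankel moment matrix of a positive measure, so $D_n(c)\ne0$. By part (i), $x_n=X_n(c)$ is a real solution. Put $\xi_n=(-1)^nx_n$.

\emph{Step 1: passage to the real line.} In the variable $u=t^{1/2}-t^{-1/2}$, the measure is $W(u)\,\dd u$ on $\mathbb R$, where
\[
W(u)=\mathrm{const}\cdot|u|^{2a}(u^2+4)^{b-1/2}\e^{-Q(u)} .
\]
Here $Q=-w$ is an even polynomial in $u$ with leading term $|\theta_N|u^{2N}/N$. Let $S_0=1$ and $S_n=t^{-n/2}U_n^\pm(t)$, where the sign is $(-1)^n$. This expression is invariant under $t^{1/2}\mapsto-t^{-1/2}$. It is therefore a monic polynomial in $u$ of degree $n$, and it has the parity of $n$.

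Formula \eqref{eq:rule} with $T=t^{n/2}u^k$ shows that $S_n$ is orthogonal to $u^{n-2},u^{n-4},\dots$. The same formula gives $\int S_n^2W=2(-1)^nh_{n-1}(1-\xi_n)$. So the orthonormal polynomials $p_n$ of $W$ satisfy $up_n=\alpha_{n+1}p_{n+1}+\alpha_np_{n-1}$ with $\alpha_n>0$ and
\begin{equation}\label{eq:miura}
\alpha_n^2=(\xi_{n-1}+1)(\xi_n-1),\qquad n\ge1 .
\end{equation}
In particular $\xi_n>1$ for $n\ge1$.

\emph{Step 2: Freud's equation.} Let $\mathsf J$ be the Jacobi matrix of $W$, and set
\[
\Phi_n=\alpha_nQ'(\mathsf J)_{n,n-1},\qquad I_n(\eta)=\alpha_n\int\frac{u\,p_np_{n-1}}{u^2+\eta^2}\,W\,\dd u .
\]
From $\int(p_np_{n-1}W)'=0$ we get $\Phi_n=n+2aI_n(0)+(2b-1)I_n(2)$. For $\eta>0$, parity and orthogonality give
\[
I_n(\eta)=\alpha_n\int\frac{p_np_{n-1}}{u-\ii\eta}\,W\,\dd u=\alpha_n\,\frac{\ii\eta\,p_{n-1}(\ii\eta)}{p_n(\ii\eta)}\int\frac{p_n^2}{u^2+\eta^2}\,W\,\dd u>0,
\]
because $\ii^{-n}p_n(\ii\eta)>0$. The three-term recurrence gives $I_n+I_{n+1}\le1$. So $0\le I_n\le1$, also in the limit $\eta\to0$, and
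\begin{equation}\label{eq:freud}
\Phi_n=n+O(1).
\end{equation}

\emph{Step 3: asymptotics of $\alpha_n$.} We have $\int uQ'p_n^2W=\Phi_n+\Phi_{n+1}=O(n)$. Hence $\alpha_n^{2N}\le\int u^{2N}p_n^2W=O(n)$. Every monomial of $\Phi_n$ has degree at most $2N$, contains $\alpha_n^2$, and involves only $\alpha_k$ with $|k-n|<N$. So \eqref{eq:freud} gives $n\le C\alpha_n^2n^{1-1/N}$ for large $n$, and $\alpha_n^{2N}\asymp n$.

Let $\ell_k=\log\alpha_k$ and $\delta_k=\ell_{k+1}-\ell_k=O(1)$. As a function of $\ell$, we have $\Phi_n=\frac12\partial_{\ell_n}\Tr Q(\mathsf J)$. The trace is formal, but only finitely many of its monomials depend on $\ell_n$. For $n\ge N$ we have $\Phi_{n+1}(\ell)=\Phi_n(\ell+\delta)$, so \eqref{eq:freud} yields
\[
\sum_kM_{nk}\delta_k=O(1),\qquad M_{nk}=\int_0^1(\partial_{\ell_k}\Phi_n)(\ell+s\delta)\,\dd s .
\]
The matrix $M$ is symmetric and banded, with entries $O(n)$. Now $\Tr\mathsf J^{2N}$ is a sum of exponentials of linear forms in $\ell$, with positive coefficients, and it contains the terms $\e^{2N\ell_n}$. Its contribution to $M$ is thus bounded below by a positive multiple of $\operatorname{diag}(n)$. The lower terms of $Q$ contribute entries $O(n^{1-1/N})$.

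Consequently, for $n_0$ large, the band matrix $\tilde M=(M_{nk}/\sqrt{nk})_{n,k\ge n_0}$ satisfies $C^{-1}\le\tilde M\le C$ on square summable sequences. The series $\tilde M^{-1}=C^{-1}\sum_m(1-\tilde M/C)^m$ shows that the entries of $\tilde M^{-1}$ decay exponentially away from the diagonal. The sequence $\sqrt k\,\delta_k$ grows at most polynomially, and $\tilde M$ maps it to a sequence that is $O(n^{-1/2})$. Hence $\delta_n=O(1/n)$. Counting paths in $\mathsf J^{2N-1}$ now gives $\Phi_n\sim2|\theta_N|\binom{2N-1}{N}\alpha_n^{2N}=\alpha_n^{2N}/\kappa$. We conclude that
\begin{equation}\label{eq:alpha}
\alpha_n^{2N}\sim\kappa n,\qquad\alpha_{n+1}/\alpha_n=1+O(1/n).
\end{equation}

\emph{Step 4: asymptotics of $\xi_n$.} Put $\omega_n=\xi_n+1$, $\hat\omega_n=1+\sqrt{1+\alpha_n^2}$ and $\lambda_n=2/\hat\omega_n\asymp n^{-1/(2N)}$. Then \eqref{eq:miura} reads
\[
\omega_n/\hat\omega_n=\lambda_n+(1-\lambda_n)\,\hat\omega_n/\omega_{n-1} .
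\]
Let $E_n=\max(\omega_n/\hat\omega_n,\hat\omega_n/\omega_n)$. By \eqref{eq:alpha} and the convexity of $s\mapsto1/s$, we have $E_n\le\lambda_n+(1-\lambda_n)(1+C/n)E_{n-1}$. So for large $n$,
\[
E_n-1\le(1-\lambda_n/2)(E_{n-1}-1)+C/n .
\]
Since $n\lambda_n\to\infty$, this forces $E_n\to1$. Hence $\xi_n\sim\alpha_n$, and $|x_n|^{2N}/n\to\kappa$.
\end{proof}

\section{From the linearized equation to Fredholm determinants}\label{sec:3}

In this section $a=b=0$. We attach a scattering sequence $y$ to a decaying sequence $x$, and show that this map turns $\E$ into $\LL$.

\subsection{The scattering sequence}

This subsection is a version, for complex sequences, of classical scattering theory on the circle; compare \cite{BR,BO,GC,GKPY}. Call a sequence \emph{rapid} if $|x_n|^{1/n}\to0$ as $n\to+\infty$. For a rapid $x\colon\Z\to\C$, put
\[
A_n=\sum_{k\ \mathrm{even}}x_{i_1}\cdots x_{i_k}\,z^{i_k-i_{k-1}+\dots+i_2-i_1},\qquad
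B_n=z^{-n}\sum_{k\ \mathrm{odd}}x_{i_1}\cdots x_{i_k}\,z^{i_k-i_{k-1}+\dots+i_1}.
\]
The sums run over $n\le i_1<\dots<i_k$, and the empty term of $A_n$ is $1$. All exponents in $A_n$ and $B_n$ lie in $[0,i_k-n]$, so these functions are entire. They satisfy $A_n(0)=1$, $B_n(0)=x_n$ and
\begin{equation}\label{eq:jost}
A_n=A_{n+1}+zx_nB_{n+1},\qquad B_n=x_nA_{n+1}+zB_{n+1} .
\end{equation}
In particular $f_n=B_n/A_n$. Let $\varepsilon_n=\sum_{k\ge n}|x_k|$, and let $\|\cdot\|_1$ be the sum of the absolute values of the Laurent coefficients. For $\varepsilon_n$ small,
\begin{equation}\label{eq:wiener}
\|A_n-1\|_1=O(\varepsilon_n^2),\qquad\Big\|B_n-\sum_{k\ge0}x_{n+k}z^k\Big\|_1=O(\varepsilon_n^3).
\end{equation}
From \eqref{eq:jost} and \eqref{eq:wiener} we get
\begin{equation}\label{eq:rho}
A_nA_n^\dagger-B_nB_n^\dagger=\rho_n:=\prod_{k\ge n}(1-x_k^2).
\end{equation}
The function $r_n=z^{-n}B_n^\dagger/A_n$ is holomorphic in a punctured neighborhood of $0$, and
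\begin{equation}\label{eq:rdiff}
r_n-r_{n+1}=\frac{z^{-n}x_n\rho_{n+1}}{A_nA_{n+1}} .
\end{equation}
Hence the coefficient $y_k$ of $z^{-k}$ in $r_n$ is the same for all $n\le k$. We call $y$ the \emph{scattering sequence} of $x$. By \eqref{eq:rdiff},
\begin{equation}\label{eq:tri}
y_n=\rho_{n+1}x_n+\big(\text{a function of }x_{n+1},x_{n+2},\dots\big).
\end{equation}

\begin{Lemma}\label{lem:onto}
For large $n$ we have $\sum_{k\ge n}|y_k-x_k|=O(\varepsilon_n^3)$, so $y$ is rapid. Every rapid sequence agrees near $+\infty$ with the scattering sequence of a rapid sequence.
\end{Lemma}

\begin{proof}
If $\varepsilon_n$ is small, then $A_n$ has no zeros in the closed unit disc, and the $y_k$, $k\ge n$, are Fourier coefficients of $r_n$. The estimate then follows from \eqref{eq:wiener}.

On the unit circle, \eqref{eq:jost}--\eqref{eq:rdiff} make sense for every small $(x_k)_{k\ge n}\in\ell^1$. They define a holomorphic map $(x_k)_{k\ge n}\mapsto(y_k)_{k\ge n}$ near $0$ in $\ell^1$, which is the same for all $n$ and has derivative $1$ at $0$. By the inverse function theorem, the tail of a given rapid $y$ is the image of a small $x\in\ell^1$. The estimate, applied at each $m\ge n$, gives $\varepsilon_m\le2\sum_{k\ge m}|y_k|$. So $x$ is rapid.
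\end{proof}

\begin{Lemma}\label{lem:det}
Let $x$ be rapid, with scattering sequence $y$. For all $n\in\Z$,
\[
F_n(y)=\prod_{k>n}\rho_k,\qquad\det(1+H_n)\det(1-H_{n+2})=(1+x_n)F_n(y).
\]
Thus $x_n=\Xi_n(y)$ and $F_{n-1}F_{n+1}/F_n^2=1-x_n^2$ whenever $F_n\ne0$. If the operator norm of $H_n$ is at most $1/2$, then, with an absolute implied constant,
\begin{equation}\label{eq:cubic}
x_n=y_n+\sum_{i\ge1,\ j\ge0}y_{n+i}\,y_{n+i+j}\,y_{n+j}+O(\|H_n\|^5).
\end{equation}
\end{Lemma}

\begin{proof}
We have $z^nr_nA_n=B_n^\dagger$ and $z^nr_nB_n=A_n^\dagger-\rho_n/A_n$. Identify $A_n$ and $B_n$ with their vectors of Taylor coefficients, and let $e_0=(1,0,0,\dots)$. Comparing the nonpositive powers of $z$ gives
\[
H_nA_n=B_n,\qquad H_nB_n=A_n-\rho_ne_0 .
\]
So $(1\pm H_n)(A_n\mp B_n)=\rho_ne_0$. Deleting the first row and column of $H_n$ leaves $H_{n+2}$. Cramer's rule therefore gives $(1\mp x_n)\det(1\pm H_n)=\rho_n\det(1\pm H_{n+2})$. Both sides are polynomials in $x_n$ by \eqref{eq:tri}, so we may divide by $1\mp x_n$:
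\[
\det(1\pm H_n)=(1\pm x_n)\rho_{n+1}\det(1\pm H_{n+2}).
\]
Multiplying these two relations gives $F_{n-1}=\rho_n\rho_{n+1}F_{n+1}$. Since $F_n\to1$, the first formula follows. Then $F_n=\rho_{n+1}F_{n+1}$, and the relation with the upper sign gives the second.

Finally, if $\|H_n\|\le1/2$, then $A_n=\rho_n(1-H_n^2)^{-1}e_0$, so that
\[
x_n=\frac{\big(H_n(1-H_n^2)^{-1}\big)_{00}}{\big((1-H_n^2)^{-1}\big)_{00}}=y_n+(H_n^3)_{00}-y_n(H_n^2)_{00}+O(\|H_n\|^5).
\]
This is \eqref{eq:cubic}.
\end{proof}

\subsection{The linearization identity}

\begin{Proposition}\label{prop:lin}
Let $x$ be any rapid sequence, with scattering sequence $y$. Write $Y_n=A_{n+1}^2-z^2B_{n+1}^2=\sum_{k\ge0}Y_{n,k}z^k$. Then, for all $n\in\Z$,
\begin{equation}\label{eq:lin}
\sum_{k\ge0}Y_{n,k}\,(\LL y)_{n+k}=\rho_{n+1}\E_n .
\end{equation}
If the right side vanishes for all $n\ge m$, then $(\LL y)_n=0$ for all $n\ge m$.
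\end{Proposition}

\begin{proof}
Both sides of \eqref{eq:lin} involve only the $x_k$ with $k\ge n-N$, so we may assume that the others vanish. Then $r:=r_{n-N}=\sum_{k\in\Z}y_kz^{-k}$, and the $g_k$ are rational functions that are regular at $0$. By \eqref{eq:jost} and induction on $k$,
\[
r=z^{-k}\,\frac{B_k^\dagger+zg_{k-1}A_k^\dagger}{A_k+zg_{k-1}B_k},\qquad k\ge n-N .
\]
Take $k=n+1$, and write $\mathsf A=A_{n+1}$, $\mathsf B=zB_{n+1}$, $\rho=\rho_{n+1}$ and $\tilde r=z^nr$. Then $\tilde r=(\mathsf B^\dagger+g_n\mathsf A^\dagger)/(\mathsf A+g_n\mathsf B)$, and \eqref{eq:rho} gives
\begin{equation}\label{eq:rA}
\tilde r\mathsf A=\mathsf B^\dagger+\frac{\rho g_n}{\mathsf A+g_n\mathsf B},\qquad
\tilde r\mathsf B=\mathsf A^\dagger-\frac{\rho}{\mathsf A+g_n\mathsf B} .
\end{equation}
Since $Y_n=\mathsf A^2-\mathsf B^2$ and $R_n=g_n\oplus(\mathsf B/\mathsf A)$, it follows that
\[
\tilde rY_n=(\mathsf A\mathsf B^\dagger-\mathsf A^\dagger\mathsf B)+\rho R_n .
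\]
The bracket is antisymmetric. Denoting by $\CT$ the constant term of a Laurent series, we obtain
\[
\CT\bigg[\Big(n+\nu+\sum_{j=1}^N\theta_j(z^j+z^{-j})\Big)\tilde rY_n\bigg]=\rho\,\E_n .
\]
The left side of \eqref{eq:lin} is this constant term plus $\sum_kkY_{n,k}y_{n+k}=\CT[\tilde r\,zY_n']$. The fractions in \eqref{eq:rA} are regular at $0$, so
\[
\CT[\tilde r\,zY_n']=2\CT\big[\mathsf B^\dagger z\mathsf A'-\mathsf A^\dagger z\mathsf B'\big]=2\sum_kk(\mathsf B_k\mathsf A_k-\mathsf A_k\mathsf B_k)=0,
\]
where $\mathsf A_k$ and $\mathsf B_k$ are the Taylor coefficients. This proves \eqref{eq:lin}.

For the last claim, note that $Y_{n,0}=1$, that $\|Y_n-1\|_1\to0$, and that $\LL y$ is bounded at $+\infty$. So for large $n$, \eqref{eq:lin} gives $\sup_{k\ge n}|(\LL y)_k|\le\frac12\sup_{k\ge n}|(\LL y)_k|$, and $\LL y$ vanishes there. Descending induction in \eqref{eq:lin} extends this to all $n\ge m$.
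\end{proof}

\subsection{The classification}

We will use the following observation. Suppose that $r=\sum_{k\in\Z}y_kz^{-k}$ converges in a punctured neighborhood of $0$. Then $\LL y=0$ is equivalent to $zr'=\big(\nu+\sum_j\theta_j(z^j+z^{-j})\big)r$, that is, to
\begin{equation}\label{eq:ode}
r=s\,z^\nu\e^{v-v^\dagger}\quad\text{for some }s\in\C .
\end{equation}
If $\nu\notin\Z$, this forces $y=0$, because $r$ is single valued. If $\nu=0$, it says that $y=s\J$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Fix a large $m$ and prescribe $y_{m-N},\dots,y_{m-1}$. By the contraction principle, the equations $(\LL y)_n=0$, $n\ge m$, have exactly one bounded solution. It extends uniquely to $\Z$ because $\theta_N\ne0$. So $\dim\mathcal B=N$.

Let $x$ be a subcritical solution near $+\infty$, extended arbitrarily to $\Z$. It is rapid by Lemma~\ref{lem:growth}. By Proposition~\ref{prop:lin}, its scattering sequence agrees near $+\infty$ with a unique $y\in\mathcal B$, and $y$ depends only on the tail of $x$. By Lemma~\ref{lem:det}, $x_n=\Xi_n(y)$ for large $n$.

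Conversely, every $y\in\mathcal B$ is rapid. By Lemma~\ref{lem:onto}, it is near $+\infty$ the scattering sequence of a rapid $x$. Since $\rho_{n+1}\to1$, identity \eqref{eq:lin} shows that $x$ is a solution near $+\infty$. This proves that $\Xi$ is a bijection. Formulas \eqref{eq:B} follow from Lemmas~\ref{lem:growth}, \ref{lem:onto} and~\ref{lem:det}.

(ii) Extend the solution by $x_k=0$ for $k<0$. Since $x_0=1$, we have $\E_0=0$, and $\rho_{n+1}=0$ for $n<0$. So the right side of \eqref{eq:lin} vanishes on all of $\Z$, and $\LL y=0$. Moreover $A_0=B_0$ by \eqref{eq:jost}, so $\sum_ky_kz^{-k}=r_0=A_0^\dagger/A_0$. Now \eqref{eq:ode} gives $(A_0\e^v)^\dagger=sA_0\e^v$. Comparing constant terms gives $s=1$, that is, $y=\J$. As $\rho_k\ne0$ for $k\ge1$, Lemma~\ref{lem:det} gives $x_n=\Xi_n(\J)$ for all $n\ge0$.

(iii) The reflected sequence $(x_{-n})$ solves the equation with parameters $(-\nu,-\theta)$. So $x$ is rapid at both ends, by Lemma~\ref{lem:growth}. As $n\to-\infty$, the series $A_n$ and $z^nB_n$ converge locally uniformly on $\C\setminus\{0\}$ to functions $A$ and $B$. By the maximum principle, $A$ is entire and $A(0)=1$. Hence $\sum_ky_kz^{-k}=B^\dagger/A$ converges in a punctured neighborhood of $0$. By Proposition~\ref{prop:lin}, formula \eqref{eq:ode} applies.

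If $\nu\notin\Z$, then $y=0$, and $x=0$ by Lemma~\ref{lem:det}. If $\nu=0$, then $y=s\J$. In that case the equation excludes $x_n^2=1$ for $n\ne0$. So if $x_0^2\ne1$, all $F_n$ are nonzero and $x=\Xi(s\J)$.

Suppose in addition that all $x_n$ lie in $(-1,1)$. Formula \eqref{eq:ode} gives $B(1)=sA(1)$, and \eqref{eq:jost} gives $A(1)\pm B(1)=\prod_n(1\pm x_n)$. Therefore
\begin{equation}\label{eq:s}
-1<s<1,\qquad\frac{1+s}{1-s}=\prod_{n\in\Z}\frac{1+x_n}{1-x_n}.
\end{equation}

It remains to prove the converse statements. Let $\nu=0$, and suppose that $F_n(s\J)\ne0$ for all $n$. By Lemma~\ref{lem:onto}, there is a rapid $x$ whose scattering sequence agrees with $s\J$ for large $n$. Suppose that they agree at all $k>n$. Then $\prod_{k>n}\rho_k=F_n(s\J)\ne0$, so by \eqref{eq:tri} we can choose $x_n$ to make them agree at $n$. Descending induction produces a sequence on $\Z$ with scattering sequence $s\J$ and all $\rho_n\ne0$. It equals $\Xi(s\J)$, and it is a solution by \eqref{eq:lin}. We must still control it at $-\infty$.

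First let $\theta$ be real and $-1<s<1$. The $\J_k$ are real, and they are the Fourier coefficients of a unimodular function. So $H_n$ is self-adjoint and $\|H_n\|\le|s|<1$. Hence all $F_n>0$, and $\Xi(s\J)$ takes values in $(-1,1)$. Its reflection is a solution for $-\theta$ with values in $(-1,1)$, and by \eqref{eq:s} it has the same $s$. Thus
\[
\Xi_{-n}\big(s\J(\theta)\big)=\Xi_n\big(s\J(-\theta)\big).
\]
Both sides are ratios of entire functions of $(\theta,s)\in\C^{N+1}$. So the identity holds for all complex parameters at which the two denominators are nonzero. For fixed $(\theta,s)$, the denominator on the right tends to $1$ as $n\to+\infty$, and the right side tends to $0$. Hence $\Xi_{-n}(s\J)\to0$.
\end{proof}

\section{The generalized Bessel asymptotics}\label{sec:4}

Here $N\ge2$, $\nu=a=b=0$, and $\theta$ is real with $\theta_{N-1}\theta_N>0$. We first locate the oscillations of $\J_n$, and then compare $\J_n$ with the cubic term in \eqref{eq:cubic}. Put $\Lambda=(n/|\theta_N|)^{1/N}$.

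\begin{Lemma}\label{lem:saddle}
The following estimates hold as $n\to\infty$, locally uniformly in $\theta$. If $\theta_N<0$, then $\J_n=\Lambda^{-n}\e^{n/N+O(n/\Lambda)}$. If $\theta_N>0$, there are real numbers
\[
K_n=\Lambda^{-n}\e^{n/N+O(n/\Lambda)},\qquad
\psi_n=-\frac{n\pi}{N}-\frac{\theta_{N-1}\sin(\pi/N)}{(N-1)\theta_N}\,\frac n\Lambda+O\Big(\frac n{\Lambda^2}\Big),
\]
depending continuously on $\theta$, such that for each fixed $k\ge0$
\begin{equation}\label{eq:osc}
\J_{n+k}=K_n\Lambda^{-k}\big(\cos(\psi_n-k\pi/N)+o(1)\big).
\end{equation}
In that case we also have $|\J_{n+k}|\le CK_n(2/\Lambda)^k$ for all $k\ge0$.
\end{Lemma}

\begin{proof}
By Cauchy's formula,
\[
\J_{n+k}=\frac{\Lambda^{-n-k}}{2\pi\ii}\oint\e^{n\phi(u)}\,u^{-k}\,\e^{v(1/(\Lambda u))}\,\frac{\dd u}{u},
\]
where, near the unit circle,
\[
\phi(u)=-\frac{v(\Lambda u)}{n}-\log u=-\sgn(\theta_N)\frac{u^N}{N}-\log u-\frac{\theta_{N-1}u^{N-1}}{(N-1)|\theta_N|\Lambda}+O(\Lambda^{-2}).
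\]
Consider first the limit $\Lambda=\infty$. On the unit circle, $\operatorname{Re}\phi$ is then maximal exactly at the $N$ points $\omega$ with $\omega^N=-\sgn\theta_N$. These are critical points of $\phi$, and $(u\partial_u)^2\phi=N$ at each of them. So for large $n$ the function $\phi$ has critical points $u_\omega=\omega+O(1/\Lambda)$, with
\[
\phi(u_\omega)=\frac1N-\log\omega+\frac{\theta_{N-1}}{(N-1)\theta_N}\,\frac{\bar\omega}{\Lambda}+O(\Lambda^{-2}).
\]
Deform the circle by $O(1/\Lambda)$ so that it contains the arcs $u_\omega\e^{\ii\beta}$, $|\beta|\le\beta_0$, for a small fixed $\beta_0$. The rest of the contour contributes an exponentially smaller amount. By Laplace's method, the arc through $u_\omega$ contributes
\[
\Lambda^{-n-k}(2\pi Nn)^{-1/2}\,\e^{n\phi(u_\omega)}\big(\omega^{-k}+o(1)\big).
\]
Since $\theta_{N-1}/\theta_N>0$ and $n/\Lambda\to\infty$, the arcs with the largest $\operatorname{Re}\omega$ dominate. This is the arc at $\omega=1$ if $\theta_N<0$, and the conjugate pair at $\omega=\e^{\pm\ii\pi/N}$ if $\theta_N>0$. In the second case, define
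\[
K_n\e^{\ii\psi_n}=2\Lambda^{-n}(2\pi Nn)^{-1/2}\e^{n\phi(u_\omega)},\qquad\psi_n=n\operatorname{Im}\phi(u_\omega),\qquad\omega=\e^{\ii\pi/N}.
\]
This gives \eqref{eq:osc}. The last bound follows by taking absolute values on the same contour, where $|u|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, we have $|x_n-\J_n|\le C^nn^{-3n/N}$. So $x_n/\J_n\to1$ as soon as
\begin{equation}\label{eq:lower}
|\J_n|\ge C^{-n}n^{-n/N}\quad\text{for all large }n .
\end{equation}
Part (i) now follows from Lemma~\ref{lem:saddle}.

For part (ii), take the parameters $t\theta$ with $t$ in a compact interval $I\subset(0,\infty)$ of positive length. Uniformly on $I$,
\[
\psi_n=-n\pi/N-\big(\gamma t^{1/N}+o(1)\big)n^{1-1/N}
\]
with a constant $\gamma>0$. So for large $n$ the phase varies by more than $2\pi$ on $I$. By \eqref{eq:osc}, the interval $I$ then contains a point where $|\J_n|\ge K_n/2$, and also a zero of $\J_n$.

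\emph{The exceptional set has dimension zero.} Fix $t_0>0$. The function
\[
\Gamma_n(t)=\big(n/(\e t\theta_N)\big)^{n/N}\J_n(t\theta)
\]
is holomorphic for $\operatorname{Re}t>0$. Cauchy's estimate on the circle $|z|=(n/(|t|\theta_N))^{1/N}$ gives $|\Gamma_n(t)|\le\exp(Cn^{1-1/N})$ on the disc $|t-t_0|\le t_0/2$. By the previous paragraph, $|\Gamma_n(t_n)|\ge\exp(-Cn^{1-1/N})$ at some $t_n$ with $|t_n-t_0|\le t_0/8$.

Divide $\Gamma_n$ by the Blaschke factors of that disc attached to its zeros in $|t-t_0|\le t_0/3$. The quotient obeys the same upper bound. Evaluating it at $t_n$ shows that there are $O(n^{1-1/N})$ such zeros. By Harnack's inequality, the modulus of the quotient is at least $\exp(-Cn^{1-1/N})$ for $|t-t_0|\le t_0/4$. If such a $t$ is at distance at least $\exp(-n^{1/N})$ from these zeros, we obtain $|\Gamma_n(t)|\ge\e^{-Cn}$.

So \eqref{eq:lower} holds for every real $t$ with $|t-t_0|\le t_0/4$, unless $t$ lies in infinitely many of the sets $\Omega_n$, where $\Omega_n$ is a union of $O(n)$ intervals of length $2\exp(-n^{1/N})$. The set of these $t$ has Hausdorff dimension zero. Countably many values of $t_0$ suffice to cover $(0,\infty)$. The statement about almost every $\theta$ follows by Fubini's theorem.

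\emph{The exceptional set contains a dense $G_\delta$.} Let $n$ be large and let $t_*\in I$ be a zero of $\J_n$. We claim that $x_n\ne0$ at $t_*$. There $\cos\psi_n=o(1)$, so \eqref{eq:osc} gives
\[
|\J_{n+k}|=K_n\Lambda^{-k}\big(|\sin(k\pi/N)|+o(1)\big).
\]
Thus $|\J_{n+1}|\asymp K_n\Lambda^{-1}$, and $|\J_{n+2}|\asymp K_n\Lambda^{-2}$ if $N\ge3$. If $N=2$, the equation $(\LL\J)_{n+2}=0$ gives
\[
(n+2)\J_{n+2}=-t_*\theta_1\J_{n+1}+O(K_n\Lambda^{-3}),
\]
so $|\J_{n+2}|\asymp K_n\Lambda^{-3}$. In all cases $|\J_{n+1}^2\J_{n+2}|\ge C^{-1}K_n^3\Lambda^{-5}$.

Now apply \eqref{eq:cubic} with $y=\J$. The terms with $j=0$ vanish, because $\J_n=0$. By the last bound of Lemma~\ref{lem:saddle}, the terms with $i+j\ge3$ add up to $O(K_n^3\Lambda^{-6})$, and $\|H_n\|=O(K_n)$. Since $K_n$ decays faster than any power of $n$,
\[
x_n=\J_{n+1}^2\J_{n+2}+O(K_n^3\Lambda^{-6})\ne0 .
\]
This proves the claim.

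The zeros of $t\mapsto\J_n(t\theta)$ are isolated, and $x_n$ is continuous in $t$. So for every $m$, the open set
\[
\bigcup_{n\ge m}\big\{t>0:\ 0<m|\J_n|<|x_n|\big\}
\]
meets every interval $I$. By Baire's theorem, the intersection of these sets over $m$ is a dense $G_\delta$. On it, $|x_n/\J_n|$ tends to infinity along a subsequence.
\end{proof}

\appendix
\section{The recursion operator}\label{app}

We check that \eqref{eq:dPII} agrees with the hierarchy of \cite[Theorem~1.2]{CT}. Let $u_n$ be a polynomial in the $x_{n+k}$, and let $\bar u_n$ be its image under $x_{n+k}\leftrightarrow x_{n-k}$. Let $e_n$ be a solution of
\begin{equation}\label{eq:prim}
e_{n+1}-e_n=x_{n+1}\bar u_{n+1}-x_nu_n ,
\end{equation}
which is determined up to an integration constant. The recursion operator of \cite{CT} is
\[
(Lu)_n=x_{n+1}(e_n+e_{n+1})+(1-x_{n+1}^2)u_{n+1}-x_nx_{n+1}u_n ,
\]
and their $N$-th equation is
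\begin{equation}\label{eq:CT}
nx_n-(1-x_n^2)(u_n+\bar u_n)-2x_ne_n=0,\qquad u=L^N(0).
\end{equation}

Write $x=x_n$, $p=zf_{n+1}$, $q=zg_{n-1}$ and $d=1+x(p+q)+pq$. Consider the power series
\[
\mathsf u_n=\frac{p}{1+pg_n}=\frac{p(1+xq)}{d},\qquad
\bar{\mathsf u}_n=\frac{q}{1+qf_n}=\frac{q(1+xp)}{d},\qquad
\mathsf e_n=-\frac{(1-x^2)pq}{d} .
\]
We have $\mathsf e_n=\mathsf u_n(x_n-g_n)=\bar{\mathsf u}_n(x_n-f_n)$ and $\mathsf u_ng_n=\bar{\mathsf u}_{n+1}f_{n+1}$. So \eqref{eq:prim} holds for these series. With this choice of primitive,
\[
(L\mathsf u)_{n-1}=x(\mathsf e_n-\bar{\mathsf u}_nf_n)+(1-x^2)\mathsf u_n=\frac{(1-x^2)p-x^2q-xpq}{d}=\frac{x+p}{d}-x=\frac{\mathsf u_{n-1}}{z}-x_n .
\]
Let $\mathsf u_{n,j}$ be the coefficient of $z^j$ in $\mathsf u_n$. Then $\mathsf u_{n,1}=x_{n+1}$, and $L$ sends $\mathsf u_{n,j}$ to $\mathsf u_{n,j+1}$. Adding a constant $\gamma$ to the primitive adds $2\gamma\mathsf u_{n,1}$ to the result. The successive constants $-\theta_N/2,\dots,-\theta_1/2$, which extend the choice made in the examples of \cite{CT}, therefore give $L^N(0)=-\sum_j\theta_j\mathsf u_{n,j}$. Finally,
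\[
(1-x^2)(\mathsf u_n+\bar{\mathsf u}_n)+2x\mathsf e_n=\frac{(1-x^2)(p+q)}{d}=R_n-x_n .
\]
With $-\nu/2$ as the last integration constant, the left side of \eqref{eq:CT} is exactly $\E_n$.

\end{document}
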